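# Itô–Wiener expansions for the Arratia flow, the Brownian web and arbitrary Markovian killing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a complete orthogonal expansion in iterated stochastic integrals, with deterministic kernels, for countable systems of Brownian particles killed by a Markovian rule. The rule needs no regularity. The result covers the whole Arratia flow, a case left open by Riabov, and the Brownian web. The proof uses pathwise uniqueness for $dY=b(t,Y)dt+dB$, which we establish for every Borel $b$ in the class of finite-energy solutions. For non-Markovian stopping times the expansion can fail.

## 1. Known results and what is new

Let $w$ be a real Brownian motion and $\tau$ the first time it meets a continuous curve. Iterated integrals against $w_{\cdot\wedge\tau}$ are not orthogonal. Dorogovtsev and Riabov [DR, Theorem 5.2] obtained a complete orthogonal expansion by changing the integrators. When the outermost time variable is $t$, the inner integrals are taken against the Girsanov Brownian motion of $P(\cdot\mid\tau>t)$.

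The strongest extensions I know are due to Riabov.

* He treats Brownian motion in $\mathbb R^d$, stopped when a diffusion with smooth drift leaves an open connected set. He also treats laws weighted by a function of the exit point [R1, §2]. Explicit kernels are given in [R2].
* He expands functionals of **finitely many** trajectories of the Arratia flow, using the intervals between successive collisions [R1, §3]. He states the construction of an expansion for the whole flow as an open problem [R1, §1].

This paper goes further in three ways.

1. **Infinitely many particles.** Theorem 1 gives an expansion for the whole Arratia flow and for the whole Brownian web.
2. **No regularity.** Theorem 1 applies, for example, to the hitting time of any Borel subset of space-time, in any dimension.
3. **A limit to generality.** For some bounded non-Markovian stopping time, the integrals are not complete (Theorem 3).

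There are two new ingredients. The first is to condition again at every level of the iterated integral, which makes the expansions of finite subsystems consistent. The second is a uniqueness theorem for SDEs (Theorem 2). It replaces the smoothness of survival probabilities used in [DR, R1].

## 2. Statements

### Particle systems

Let $\mathcal I$ be finite or countable. On the canonical space $(\Omega,P)$, let $W^i$, $i\in\mathcal I$, be independent real Brownian motions, with $W^i$ equal to $x_i$ until a deterministic birth time $s_i\in\mathbb R$. Let $(\mathcal F_t)_{t\in\mathbb R}$ be their completed filtration. Drifts and integrands with index $i$ are always zero before $s_i$.

Each index has a death time $\tau_i\in[s_i,\infty]$, which is a stopping time, and a position
$$Y^i_t=W^i_t+\int_{-\infty}^t a^i_s\,ds,\qquad t<\tau_i .$$
Here $a^i$ is progressive and square integrable on $[s_i,t]$ for each $t<\tau_i$. The main case is $a=0$. From time $\tau_i$ on, $Y^i$ is frozen at its left limit, or at $0$ if there is no finite limit.

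Put $\zeta^i_t=\tau_i$ if $\tau_i\le t$, and $\zeta^i_t=\infty$ otherwise. The *state* is $\Xi^i_t=(Y^i_t,\zeta^i_t)$. Let $(\mathcal G_t)$ be the completed filtration of $\Xi$, and let $\mathcal G=\mathcal G_\infty$. A superscript $J\subset\mathcal I$ restricts an object to the indices in $J$. Write
$$\Delta^{i,t}=1_{\{\tau_i>t\}}\,(W^i_{t+r}-W^i_t)_{r\ge0}.$$

A finite set $J$ is **autonomous** if both of the following hold.

* For $i\in J$ and $t<\tau_i$, the drift $a^i_t$ is a Borel function $a^i(t,\Xi^J_t)$.
* For each $t$, the future $(\Xi^J_s)_{s\ge t}$ is a.s. a measurable function of $(\Xi^J_t,\Delta^{J,t})$.

Finite unions of autonomous sets are autonomous. Our only hypothesis is:

**(M)** Every index belongs to an autonomous set.

**Example A (Borel killing).** Let $w^1,w^2,\dots$ be independent Brownian motions in $\mathbb R^d$, born at times $s_k$. Each coordinate counts as one index. For arbitrary Borel sets $\Gamma_k$, define recursively
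$$\tau_k=\inf\{t\ge s_k:(t,\bar w^1_t,\dots,\bar w^{k-1}_t,w^k_t)\in\Gamma_k\},$$
where $\bar w^j_t=w^j_t$ on $[s_j,\tau_j)$ and $\bar w^j_t$ is a cemetery point otherwise. These are stopping times by the début theorem.

The first $N$ particles form an autonomous set. Indeed, if $\tau_k\le t$, then $\tau_k$ is recorded in $\Xi_t$. Otherwise $\tau_k$ is the same infimum taken over times at least $t\vee s_k$. By induction on $k$, it is then a function of $(\Xi_t,\Delta^t)$.

The same argument applies if $w^k$ is replaced by a diffusion with smooth drift on an open set, killed also at its lifetime.

**Example B (coalescence).** In Example A take $d=1$, and kill particle $k$ when it meets a living particle of smaller index. Letting it follow that particle afterwards is the standard construction of coalescing Brownian motions from the points $(s_k,x_k)$. The coalescing paths and $\Xi$ determine each other.

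If the starting points are dense in $\{0\}\times\mathbb R$, then $\mathcal G$ is the σ-field of the Arratia flow. If they are dense in $\mathbb R^2$, then $\mathcal G$ is the σ-field of the Brownian web. This is because the web is the closure of these paths and has a.s. one path from each deterministic point [FINR, Theorem 2.1].

### The integrals

A probability $Q=R\cdot P$ is **admissible** if $R$ is a bounded Borel function of finitely many pairs $(\tau_i,Y^i_{\tau_i})$, where $Y^i_\infty:=0$. In particular, $P$ is admissible. Write
$$R_t=E[R\mid\mathcal F_t]=1+\sum_i\int_{-\infty}^t r^i_s\,dW^i_s,\qquad 
\beta_t=\frac{r_t}{R_t}1_{\{R_t>0\}},\qquad B^Q_t=W_t-\int_{-\infty}^t\beta_s\,ds .$$
Under $Q$ we have $\inf_tR_t>0$, and hence $\int|\beta|^2dt<\infty$ a.s. By Girsanov's theorem, under $Q$ the $B^{Q,i}$ are independent $(\mathcal F_t)$-Brownian motions born at the times $s_i$. Put $M^{Q,i}_t=B^{Q,i}_{t\wedge\tau_i}$.

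Let $S_n$ be the set of sequences $z=(z_1,\dots,z_n)$, where $z_j=(t_j,i_j)$, $t_j\ge s_{i_j}$ and $t_1>\dots>t_n$. Let $dz$ be Lebesgue measure in the times and counting measure in the indices. Put $S_0=\{\varnothing\}$, with the conventions $t_0=\infty$ and $A_\varnothing=\Omega$. Fix an admissible $Q$ and set
$$A_z=\{\tau_{i_1}>t_1,\dots,\tau_{i_n}>t_n\},\qquad m_n(dz)=Q(A_z)\,dz,\qquad Q_z=Q(\cdot\mid A_z).$$
We ignore those $z$ with $Q(A_z)=0$. Every $Q_z$ is admissible. Writing $M^{z,i}=M^{Q_z,i}$, define $I_0f=f$ and
$$I_nf=\sum_{i_1,\dots,i_n}\int_{-\infty}^{\infty}\!\bigg(\int_{-\infty}^{t_1}\!\cdots\bigg(\int_{-\infty}^{t_{n-1}}f(z)\,dM^{(z_1,\dots,z_{n-1}),\,i_n}_{t_n}\bigg)\cdots dM^{z_1,\,i_2}_{t_2}\bigg)dM^{\varnothing,\,i_1}_{t_1}.\tag{1}$$
Section 5 makes this definition precise.

**Theorem 1.** *Assume (M), and let $Q$ be admissible. The map*
$$\bigoplus_{n\ge0}L^2(S_n,m_n)\longrightarrow L^2(\mathcal G,Q),\qquad (f_n)\longmapsto\sum_nI_nf_n,$$
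*is unitary. Thus every $F\in L^2(\mathcal G,Q)$ has a unique expansion $F=\sum_n I_nf_n$, its terms are orthogonal, and*
$$E_QF^2=\sum_{n\ge0}\int_{S_n}f_n(z)^2\,Q(\tau_{i_1}>t_1,\dots,\tau_{i_n}>t_n)\,dz .$$
*The kernels are determined by $F_\varnothing=F$ and the recursion*
$$f_n(z)=E_{Q_z}F_z,\qquad F_z=f_n(z)+\sum_i\int_{-\infty}^{t_n}F_{z,(t,i)}\,dM^{z,i}_t\quad Q_z\text{-a.s.}\tag{2}$$
*In particular, this holds for all square integrable functionals of the Arratia flow and of the Brownian web.*

For a single particle, $A_z=\{\tau>t_1\}$. Then (1) gives the integrals of [DR], up to the factor $n!$, and the stopped integrals of [R1, R2].

In Example B, every $I_nf$ is a functional of the flow alone. The decomposition does depend on the enumeration of the starting points. It differs from the collision-by-collision decomposition of [R1], and I make no claim about the limiting projections proposed there.

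**Theorem 2.** *Let $b:[0,\infty)\times\mathbb R^d\to\mathbb R^d$ be any Borel function, and let $x\in\mathbb R^d$. Pathwise uniqueness holds among the solutions of*
$$Y_t=x+\int_0^tb(s,Y_s)\,ds+B_t\quad\text{with}\quad\int_0^t|b(s,Y_s)|^2ds<\infty\ \text{ a.s. for all }t.$$
*Consequently, every such weak solution is strong.*

Earlier multidimensional theorems place $b$ in a function space: bounded [V], subcritical $L^q_tL^p_x$ [KR], critical $L^q_tL^p_x$ [RZ], Morrey [K] or form-bounded [KM]. Theorem 2 has no such assumption. It does not assert weak existence, and it does not contain the critical results, where the energy can be infinite. I have not found it in the literature, although I have not been able to compare it with the recent preprint [S].

**Theorem 3.** *There is a stopping time $\tau\in\{2,3\}$ of a real Brownian motion $W$ for which the integrals (1), with $Q=P$, do not span $L^2(\sigma(W_{\cdot\wedge\tau}))$.*

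## 3. Proof of Theorem 2

We use Zvonkin's transformation [Z], with a damping term $1/t$ and Gaussian norms. Three other devices are borrowed:

* forward and backward martingales [LZ];
* interpolation between two solutions, familiar from work following [V, KR];
* a truncation from the theory of additive functionals [FOT, Chapter 5].

In this section $w$ is a standard Brownian motion in $\mathbb R^d$ started at $0$, and $P_t$ is its semigroup. Norms of tensors are Hilbert–Schmidt norms. For $T>0$ put
$$\|f\|^2=E\int_0^T|f(t,w_t)|^2dt .$$
The space $\mathcal D=C_c^\infty((0,T)\times\mathbb R^d;\mathbb R^d)$ is dense in the corresponding Hilbert space $\mathbb H$. For $f\in\mathcal D$, define $u=Uf$ by
$$u(t,\cdot)=\int_t^T\frac ts\,P_{s-t}f(s,\cdot)\,ds .$$
This function is smooth and vanishes at $t=T$. It and its space derivatives are $O(t)$, uniformly in $x$. It satisfies
$$\partial_tu+\tfrac12\Delta u=u/t-f.\tag{3}$$

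**Lemma 4.** *There is an absolute constant $c_0>0$ such that, for $f\in\mathcal D$ and $u=Uf$,*
$$\|\nabla^2u\|\le2\|f\|,\qquad E\sup_{t\le T}|\nabla u(t,w_t)|^2\le c_0^2\|f\|^2 .$$

*Proof.* For a vector field $v$, put $\delta v=x\cdot v/t-\operatorname{div}v$. Let $\ell^i=\delta\nabla u^i$ and $v=\sum_if^i\nabla u^i$. Then
$$\sum_i\nabla u^i\cdot\nabla f^i=f\cdot\ell-\delta v,\qquad |v|\le|f||\nabla u|.$$
Evaluate all functions along $(t,w_t)$. Gaussian integration by parts gives
$$E\,\delta v=0,\qquad E|\ell|^2=E|\nabla^2u|^2+t^{-1}E|\nabla u|^2 .$$
By (3) and Itô's formula,
$$|\nabla u(t,w_t)|^2+\int_t^T\Big(|\nabla^2u|^2+\frac2s|\nabla u|^2\Big)ds=2\int_t^T(f\cdot\ell-\delta v)\,ds-(N_T-N_t),\tag{4}$$
where $N$ is a martingale with $d\langle N\rangle\le4|\nabla u|^2|\nabla^2u|^2dt$.

Let $D=\|\nabla^2u\|^2+2\|t^{-1/2}\nabla u\|^2$, so that $\|\ell\|^2\le D$. Taking expectations in (4) at $t=0$ gives $D\le2\|f\|\sqrt D$. Hence both $\|\nabla^2u\|$ and $\|\ell\|$ are at most $2\|f\|$.

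The reversed process $\hat w_r=w_{T-r}$ satisfies $d\hat w_r=d\hat B_r-\hat w_r\,dr/(T-r)$, where $\hat B$ is a Brownian motion in the filtration of $\hat w$. The Stratonovich integral of $v$ changes sign under time reversal. Writing both Stratonovich integrals in Itô form gives
$$\int_t^T\delta v(s,w_s)\,ds=\int_t^Tv(s,w_s)\cdot dw_s+\int_0^{T-t}v(T-r,\hat w_r)\cdot d\hat B_r .$$

Insert this in (4) and take the supremum over $t$. Let $\Sigma^2=E\sup_t|\nabla u(t,w_t)|^2$, which is finite. Apply the Burkholder–Davis–Gundy inequality in $L^1$ to the three martingales, followed by Cauchy–Schwarz. With an absolute constant $c$, we get
$$\Sigma^2\le2\|f\|\|\ell\|+c\,\Sigma\,(\|f\|+\|\nabla^2u\|)\le4\|f\|^2+3c\,\Sigma\|f\| .$$
This proves the second bound. ∎

**Proposition 5 (local uniqueness).** *Let $B$ be a standard Brownian motion in $\mathbb R^d$ for a filtration $(\mathcal H_t)$ satisfying the usual conditions. Let $\vartheta$ be an $\mathcal H_0$-measurable variable in a Polish space, and let $b(\vartheta,t,x)$ be jointly Borel. Let $Y,Y'$ be right-continuous and adapted. Suppose that a.s., on some interval $[0,\varepsilon]$ with random $\varepsilon>0$, both solve*
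$$y_t=B_t+\int_0^tb(\vartheta,s,y_s)\,ds$$
*and have square integrable drift. Then a.s. $Y=Y'$ on some interval $[0,\varepsilon']$ with $\varepsilon'>0$.*

*Proof.* **Step 1: reductions.** Switch off both drifts at the first time that either equation fails or the sum of the two energies exceeds $1$. This is a positive stopping time. We may therefore assume that
$$Y=B+\int_0^\cdot\alpha\,ds,\qquad Y'=B+\int_0^\cdot\alpha'\,ds,\qquad\int_0^\infty(|\alpha|^2+|\alpha'|^2)\,ds\le1,$$
with the equations still holding near $0$.

Now condition on $\vartheta$. Under almost every conditional law of $(B,Y,Y')$, the process $B$ is a Brownian motion in the filtration of this triple. So we may drop $\vartheta$.

Put $Z=Y-Y'$, and $Y^\theta=Y'+\theta Z$ for $0\le\theta\le1$. Then $|Z_t|^2\le2t$. The drift $\alpha^\theta$ of $Y^\theta$ has energy at most $1$. Under the density $L=\mathcal E(-\int\alpha^\theta dB)_\infty$, the process $Y^\theta$ is a Brownian motion, and $EL^{-1}\le e$. Thus the law of $Y^\theta$ is equivalent to Wiener measure. By Cauchy–Schwarz, for every path functional $\Psi\ge0$,
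$$E\Psi(Y^\theta)\le\sqrt e\,\big(E\Psi(w)^2\big)^{1/2}.\tag{5}$$

**Step 2: truncation.** Let $\kappa=8c_0^2$. By equivalence of laws, $|b(t,w_t)|^2$ is a.s. integrable near $0$. We can therefore choose $T>0$ with
$$E\exp\Big(-\kappa\int_0^T|b(s,w_s)|^2ds\Big)>\tfrac12 .$$
Let $E_{t,x}$ refer to Brownian motion started from $x$ at time $t$, and put
$$\phi(t,x)=E_{t,x}\exp\Big(-\kappa\int_t^T|b(s,w_s)|^2ds\Big).$$
By the Markov property, for every $(t,x)$,
$$E_{t,x}\int_t^T\kappa|b|^2\phi\,ds=E_{t,x}\int_t^T\kappa|b|^2e^{-\kappa\int_s^T|b|^2}ds\le1 .$$

For each $t$, the variable $\phi(t,w_t)$ a.s. dominates $E[\exp(-\kappa\int_0^T|b|^2)\mid w_s,\,s\le t]$. The latter is a continuous martingale starting above $1/2$. Hence a.s. $\phi(t,w_t)>1/2$ for almost all small $t$. By equivalence of laws, the same holds along $Y$ and $Y'$.

We may therefore replace $b$ by $b1_{\{\phi>1/2\}}$. The equations still hold up to a stopping time $\rho$ with $0<\rho\le T$, and now
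$$E_{t,x}\int_t^T|b(s,w_s)|^2ds\le2/\kappa\quad\text{for all }(t,x).\tag{6}$$

**Step 3: the transformation.** Let $f\in\mathcal D$ and $g=\nabla Uf$. Let $\rho_\lambda$ be the first time that $|g(t,w_t)|^2>\lambda$. The strong Markov property, (6) and Lemma 4 give
$$\|gb\|^2\le\int_0^\infty E\Big[1_{\{\rho_\lambda<T\}}\int_{\rho_\lambda}^T|b|^2ds\Big]d\lambda\le\frac2\kappa E\sup_t|g(t,w_t)|^2\le\frac14\|f\|^2 .$$
So $f\mapsto f-(\nabla Uf)b$ extends to an invertible operator on $\mathbb H$. Also $b\in\mathbb H$, by (6). Hence there is a Cauchy sequence $f_n\in\mathcal D$ such that, with $u_n=Uf_n$,
$$e_n:=b+(\nabla u_n)b-f_n\longrightarrow0\quad\text{in }\mathbb H .$$

Put
$$G^n_t=\int_0^1\nabla u_n(t,Y^\theta_t)\,d\theta,\qquad C^n_t=\int_0^1\nabla^2u_n(t,Y^\theta_t)\,d\theta .$$
Apply Itô's formula to $Y_t+u_n(t,Y_t)$ and to $Y'_t+u_n(t,Y'_t)$, use (3), and subtract. For $t\le\rho$ this gives
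$$Z_t+G^n_tZ_t=\int_0^tG^n_sZ_s\frac{ds}s+\int_0^t(C^n_sZ_s)\,dB_s+\int_0^t\big(e_n(s,Y_s)-e_n(s,Y'_s)\big)ds .$$

By (5), Minkowski's inequality and Lemma 4,
$$E\sup_{t\le T}|G^n_t-G^k_t|+E\Big(\int_0^T|C^n-C^k|^2dt\Big)^{1/2}\le\sqrt e\,(c_0+2)\|f_n-f_k\| .$$
Thus $G^n$ converges uniformly, in probability, to a continuous adapted process $G$. We have $G_0=0$ because $\nabla u_n(0,\cdot)=0$. Likewise $C^n$ converges in $L^2(0,T)$, in probability, to a progressive process $C$.

The term containing $e_n$ tends to zero by (5). Since $|Z_s|\le\sqrt{2s}$, we can pass to the limit in the other terms:
$$V_t:=Z_t+G_tZ_t=\int_0^tG_sZ_s\frac{ds}s+\int_0^t(C_sZ_s)\,dB_s,\qquad t\le\rho .$$

**Step 4: conclusion.** Decrease $\rho$, keeping it a positive stopping time, so that $|G|\le1/4$ on $[0,\rho]$. On this interval,
$$|Z|\le\tfrac43|V|,\qquad|GZ|\le\tfrac13|V|,\qquad|V_t|^2\le4t .$$
Let
$$\psi(t)=E\Big[|V_{t\wedge\rho}|^2\exp\Big(-2\int_0^{t\wedge\rho}|C|^2ds\Big)\Big].$$
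Itô's formula and localization give $\psi(t)\le\frac23\int_0^t\psi(s)\,ds/s$. The number $q=\sup_{0<t\le T}\psi(t)/t$ is at most $4$ and satisfies $q\le\frac23q$. So $q=0$, and $Z=0$ on $[0,\rho]$. ∎

*Proof of Theorem 2.* For two solutions driven by the same $B$, let $\sigma=\inf\{t:Y_t\ne Y'_t\}$. On $\{\sigma<\infty\}$, apply Proposition 5 to the increments after $\sigma$, with $\vartheta=(\sigma,Y_\sigma)$. The solutions then agree for a positive time after $\sigma$, which is impossible. Hence $\sigma=\infty$ a.s.

The last assertion is the Yamada–Watanabe argument [RY, IX.1], which we recall for later use. Given a weak solution, take two copies of it that are conditionally independent given $B$. In their joint filtration, $B$ is still a Brownian motion. Both copies have finite energy, so they coincide. Hence the conditional law of the solution given $B$ is a point mass. The solution is adapted to $B$ because future increments of $B$ are independent of the joint past. ∎

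## 4. Martingale representation and innovations

Assume (M), and let $J$ be autonomous. Taking $t<\min_{i\in J}s_i$ in the definition shows that $\Xi^J$ is a function of $W^J$. By independence, it is adapted to the completed filtration of $W^J$. So $J$ is a particle system in its own right. Subtracting the drift from $Y^i$ shows that $W^i_{\cdot\wedge\tau_i}$ is $(\mathcal G^J_t)$-adapted for $i\in J$.

**Lemma 6.** *Let $J$ be autonomous and $F\in L^2(\mathcal G^J,P)$. Write $F=EF+\sum_{i\in J}\int H^i\,dW^i$.*

*(a) For a.e. $t$, the variable $H^i_t$ is $\mathcal G^J_t$-measurable and vanishes on $\{\tau_i\le t\}$.*

*(b) If an admissible density $R$ depends only on indices in $J$, then $\beta_t=b(t,\Xi^J_t)$ holds $dt\otimes P$-a.e. for some Borel function $b$.*

*Proof.* By Lebesgue's differentiation theorem in $L^2(P)$, for a.e. $t$, as $h\downarrow0$,
$$\frac1hE\big[F\,(W^i_{t+h}-W^i_t)\mid\mathcal F_t\big]=E\Big[\frac1h\int_t^{t+h}H^i_s\,ds\Bigm|\mathcal F_t\Big]\longrightarrow H^i_t .\tag{7}$$

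By autonomy, $F$ is a function of $(\Xi^J_s)_{s\le t}$ and $\Delta^{J,t}$. The increments of $W$ after $t$ are independent of $\mathcal F_t$. So the left side of (7) is computed by freezing $(\Xi^J_s)_{s\le t}$ and integrating over these increments. The result is $\mathcal G^J_t$-measurable. It vanishes on $\{\tau_i\le t\}$, because there $F$ does not involve the increments of $W^i$. This proves (a).

The density $R$ is a function of $(\Xi^J_t,\Delta^{J,t})$ alone. The same argument shows that $R_t$ and $r_t$ are $\sigma(\Xi^J_t)$-measurable for a.e. $t$. To get versions that are jointly Borel, condition on $(t,\Xi^J_t)$ under the probability $\frac12e^{-|t|}dt\otimes P$. This proves (b). ∎

In particular, $M^Q$ is $(\mathcal G_t)$-adapted. From now on, measurability under $Q$ is understood modulo $Q$-null sets.

**Lemma 7.** *Let $Q$ be admissible and $T\le\infty$. The map*
$$(c,H)\longmapsto c+\sum_i\int_{-\infty}^TH^i\,dM^{Q,i}$$
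*is unitary onto $L^2(\mathcal G_T,Q)$. Here $c\in\mathbb R$, the process $H$ is measurable and $(\mathcal G_t)$-adapted, and the squared norm of $(c,H)$ is*
$$c^2+\sum_iE_Q\int_{-\infty}^T1_{\{\tau_i>t\}}|H^i_t|^2dt .$$

*Proof.* Itô's isometry shows that the map is an isometry into $L^2(\mathcal G_T,Q)$. By density, it suffices to represent a bounded $\mathcal G^J_T$-measurable $F$, where $J$ is autonomous and contains the indices on which $R$ depends.

Let $N_t=E[FR\mid\mathcal F_t]$, and write $dN=\sum_iv^idW^i$. Then $E_Q[F\mid\mathcal F_t]=N_t/R_t$. Under $Q$, Itô's formula gives
$$d(N_t/R_t)=\sum_{i\in J}R_t^{-1}(v^i_t-N_t\beta^i_t)\,dB^{Q,i}_t .$$
By Lemma 6(a), the $i$-th integrand is $(\mathcal G_t)$-adapted and vanishes after $\tau_i$. It is square integrable because the martingale is bounded. ∎

**Proposition 8.** *If $\mathcal I$ is finite and $Q$ is admissible, then $W$ is $Q$-a.s. a measurable function of $B^Q$.*

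*Proof.* Stopping times of a Brownian filtration are predictable. Each is therefore a.s. equal to a stopping time of the uncompleted canonical filtration (see [JS, I.2.17]). Choose such versions of the $\tau_i$. Then, for every path and every $t$, the value $\zeta_t$ is determined by the path up to time $t$.

Write $B=B^Q$. By Lemma 6(b), $Q$-a.s.,
$$W_t=B_t+\int_{-\infty}^tb(s,\Xi_s)\,ds,\qquad\int|b(s,\Xi_s)|^2ds<\infty.\tag{8}$$
As in the proof of Theorem 2, take two copies $W,W'$ that are conditionally independent given $B$. It suffices to show that they coincide. Each has law $Q\ll P$, so each has all the $P$-almost sure properties of the system.

Let $\sigma=\inf\{t:W_t\ne W'_t\}$, and work on $\{\sigma<\infty\}$. The paths agree up to and including time $\sigma$, so $\zeta_\sigma=\zeta'_\sigma$. Adaptedness at rational times and right-continuity give $Y=Y'$ before $\sigma$. The value $Y_\sigma$ is determined by the earlier values of $Y$. Hence $\Xi_\sigma=\Xi'_\sigma$.

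Fix a value of the set $L=\{i:s_i\le\sigma<\tau_i\}$. For a positive time after $\sigma$, neither copy has a birth or a death. During this time all components of the state except $Y^L$ are frozen, and
$$dY^L_t=(a+b)^L(t,\Xi_t)\,dt+dB^L_t .$$
So $Y^L$ and $Y'^L$ solve the same Markovian equation, with parameter $\vartheta=(\sigma,\Xi_\sigma)$. Their drifts are square integrable on a short interval after $\sigma$.

Proposition 5 gives $\Xi=\Xi'$ for a positive time after $\sigma$; this is trivial if $L$ is empty. By (8), $W=W'$ there too. This contradicts the definition of $\sigma$, so $\sigma=\infty$ a.s. ∎

## 5. Proof of Theorem 1

### Construction and orthogonality

Let $\mathcal L_n$ be the Hilbert space of jointly measurable functions $H_z(\omega)$ on $S_n\times\Omega$ such that $H_z\in L^2(\mathcal G_{t_n},Q_z)$ for $m_n$-a.e. $z$, and
$$\|H\|^2=\int E_{Q_z}H_z^2\;m_n(dz)<\infty .$$
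Thus $\mathcal L_0=L^2(\mathcal G,Q)$. The deterministic elements of $\mathcal L_n$ form $L^2(m_n)$. For $H\in\mathcal L_{n+1}$, set
$$(\Lambda_nH)_z=\sum_i\int_{-\infty}^{t_n}H_{z,(t,i)}\,dM^{z,i}_t\qquad\text{under }Q_z .$$
Since $A_{z,(t,i)}=A_z\cap\{\tau_i>t\}$, the integrand is defined exactly where it is needed, and
$$\|H\|^2=\int m_n(dz)\sum_iE_{Q_z}\int_{-\infty}^{t_n}1_{\{\tau_i>t\}}H_{z,(t,i)}^2\,dt=\|\Lambda_nH\|^2 .$$

We check joint measurability. The map $z\mapsto R1_{A_z}$ is measurable into $L^2(P)$. Conditional expectations and Itô integrands depend continuously on the represented variable. So $M^z$ has a version that is jointly measurable in $(z,t,\omega)$.

Consider the integrands
$$H_{z,(t,i)}=\varphi(z)\,\xi\,1_{\{i=j\}}1_{(p,q]}(t).$$
Here $\varphi\in L^2(m_n)$, the times $p<q$ are rational, and $\xi$ is the indicator of a set in a fixed countable algebra generating $\mathcal G_p$ modulo null sets. For these integrands,
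$$(\Lambda_nH)_z=\varphi(z)\,\xi\,\big(M^{z,j}_{q\wedge t_n}-M^{z,j}_{p\wedge t_n}\big),$$
which is jointly measurable. For each $z$, the countably many choices of $(\xi,j,p,q)$ give a total family of integrands. So these $H$ span a dense subspace of $\mathcal L_{n+1}$, and $\Lambda_n:\mathcal L_{n+1}\to\mathcal L_n$ is a well-defined isometry.

The range of $\Lambda_n$ is orthogonal to $L^2(m_n)$. Suppose that $G\in\mathcal L_n$ is orthogonal to both. Since $\varphi$ is arbitrary, for a.e. $z$ the variable $G_z$ is orthogonal to the constants and to all the elementary integrals above. Lemma 7 gives $G_z=0$. Therefore
$$\mathcal L_n=L^2(m_n)\oplus\Lambda_n\mathcal L_{n+1}.\tag{9}$$

The precise meaning of (1) is $I_n=\Lambda_0\cdots\Lambda_{n-1}$, restricted to $L^2(m_n)$. By (9), the $I_n$ are isometries with mutually orthogonal ranges. Applying (9) repeatedly to $F$ produces the recursion (2), and $I_nf_n$ is the projection of $F$ onto the range of $I_n$. It remains to prove completeness.

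### Completeness for finite systems

Let $\mathcal I$ be finite. We prove the following claim.

*For every admissible $Q$ and every $T\le\infty$, if all kernels of $F\in L^2(\mathcal G_T,Q)$ vanish, then $F=0$.*

Call $i$ *mortal* for $(Q,T)$ if $Q(\tau_i<T)>0$. We use induction on the number of mortal indices. When this number is zero, Case 1 below does not occur, so the argument also proves the base case.

By Lemma 7, $F_z=0$ for a.e. $z$ with $t_1>T$. Consider $z\in S_n$ with $n\ge1$ and $t_1<T$.

**Case 1: $z$ contains a mortal index $i_j$.** Under $Q_z$ we have $\tau_{i_j}>t_j\ge t_n$, so $i_j$ is not mortal for $(Q_z,t_n)$. No new index becomes mortal, because $Q_z\ll Q$ and $t_n<T$. The induction hypothesis therefore applies to $(Q_z,t_n)$.

We have $(Q_z)_{z'}=Q_{(z,z')}$, and the integrands in (2) are unique. So the kernels of $F_z\in L^2(\mathcal G_{t_n},Q_z)$ with respect to $Q_z$ are the sections $f_{n+k}(z,\cdot)$, $k\ge0$. By Fubini's theorem they all vanish for a.e. $z$. Hence $F_z=0$ for a.e. such $z$.

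**Case 2: $z$ contains no mortal index.** Then $Q(A_z)=1$, so $Q_z=Q$. By Case 1 and $f_n=0$, the recursion (2) becomes
$$F_z=\sum_{i\text{ not mortal}}\int_{-\infty}^{t_n\wedge T}F_{z,(t,i)}\,dB^{Q,i}_t .\tag{10}$$
This also holds for $z=\varnothing$.

Now let $\Theta$ be the ordinary $n$-fold iterated Itô integral of a deterministic $\varphi\in L^2(S_n,dz)$ against $B^Q$. Applying (10) and Itô's isometry $n$ times gives
$$E_Q[F\Theta]=\int\varphi(z)\,E_QF_z\,dz=\int\varphi(z)f_n(z)\,dz=0 ,$$
where both integrals run over the $z$ of Case 2. Also $E_QF=f_0=0$.

By the classical Itô–Wiener theorem, $F$ is orthogonal to $L^2(\sigma(B^Q),Q)$. By Proposition 8, $F$ belongs to that space. So $F=0$, which proves the claim. The case $T=\infty$ is completeness.

### Completeness for countable systems

Let $J$ be autonomous and contain the indices on which $R$ depends. If all indices of $z$ lie in $J$, then the density of $Q_z$ depends only on the subsystem $J$. Hence $Q(A_z)$ and the integrators $M^{z,i}$, $i\in J$, are the same in the subsystem as in the full system.

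Consequently, for kernels supported on indices in $J$, the integrals $I_nf$ are those of the subsystem. By the finite case they span $L^2(\mathcal G^J,Q)$. By (M), such sets $J$ can be chosen to increase to $\mathcal I$. The union of the corresponding spaces is dense in $L^2(\mathcal G,Q)$. This proves Theorem 1. ∎

## 6. Proof of Theorem 3

For one Brownian motion and any stopping time $\tau$, formula (1) with $n\ge1$ reads
$$I_nf=\int_0^\tau\Theta_t\,dW_t,$$
where $\Theta_t$ is an iterated integral against the Girsanov Brownian motion of $P(\cdot\mid\tau>t)$.

We use Tsirelson's example ([T]; [RY, IX.3]). Let $1=q_0>q_1>\cdots\downarrow0$. For $t\in(q_k,q_{k-1}]$, let $\gamma(t,y)$ be the fractional part of $(y_{q_k}-y_{q_{k+1}})/(q_k-q_{k+1})$. Then the equation
$$dy_t=\gamma(t,y)\,dt+dB_t,\qquad y_0=0,\quad 0\le t\le1,\tag{11}$$
has no solution adapted to the completed filtration of $B$.

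Let $L=\mathcal E(\int\gamma(t,W)\,dW_t)$ and $\sigma=1\wedge\inf\{t:L_t=2\}$. Then $\sigma>0$, $0<L_\sigma\le2$ and $EL_\sigma=1$. With $\Phi$ the standard normal distribution function, put
$$\tau=3\ \text{ if }\ \Phi(W_2-W_1)\le L_\sigma/2,\qquad\tau=2\ \text{ otherwise.}$$
Then $P(\tau=3)=1/2$, and $Q=P(\cdot\mid\tau=3)$ has density $L_\sigma$ on $\mathcal F_1$. So $B=B^Q$ satisfies
$$W_t=B_t+\int_0^{t\wedge\sigma}\gamma(s,W)\,ds,\qquad t\le1 .$$

Suppose that $W|_{[0,1]}$ were $Q$-a.s. a function of $B$. It would then be adapted to $B$, because the increments of $B$ after $t$ are independent of $\mathcal F_t$. Follow $W$ until $\sigma$, and then solve (11) explicitly on the finitely many remaining intervals $(q_k,q_{k-1}]$. This gives a solution of (11) adapted to $B$, a contradiction.

Hence there is a bounded $\mathcal F_1$-measurable $\xi$ such that $G=\xi-E_Q[\xi\mid B]$ is nonzero in $L^2(Q)$. By the same independence, $G$ has a bounded $\mathcal F_1$-measurable version. Put
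$$F=G\,1_{\{\tau=3\}}(W_3-W_2)=\int_2^\tau G\,dW_t .$$
This is a nonzero, centred, square integrable functional of the stopped path.

For $2<t<3$ we have $P(\cdot\mid\tau>t)=Q$, so $\Theta_t$ is a function of $B$. Therefore
$$E[F\,I_nf]=\frac12\int_2^3E_Q[G\,\Theta_t]\,dt=0$$
for all $n\ge1$ and all $f$. ∎
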